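\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{\rm d}}}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mK{{\mathbb K}}
\def\mF{{\mathbb F}}
\def\mU{{\mathbb U}}
\def\sL{{\mathscr L}}
\def\sD{{\mathscr D}}
\def\cT{{\mathcal T}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Critical singular SDEs without parametrix]{Singular SDEs with a critical non-local generator: a short proof without parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of L.~Xie on a stable-like operator of order one with H\"older kernel and H\"older drift: the pointwise estimates of its fundamental solution, and the strong well-posedness of the associated jump SDE. The upper bound comes from one explicit supersolution, the gradient estimates from one weighted Schauder inequality, and pathwise uniqueness from It\^o's formula for a bounded logarithmic function.

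\bigskip
\noindent{\bf Keywords and Phrases:} Non-local operator, heat kernel, supersolution, Schauder estimate, pathwise uniqueness
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $d\geq1$. We study the operator
\begin{align}
\sL f(x):=\int_{\mR^d}\Big[f(x+z)-f(x)-1_{\{|z|\leq1\}}z\cdot\nabla f(x)\Big]\frac{\kappa(x,z)}{|z|^{d+1}}\dif z+b(x)\cdot\nabla f(x),\label{L}
\end{align}
whose kernel is measurable and satisfies, for some $\beta\in(0,1)$ and all $x,x',z\in\mR^d$,
\begin{gather}
0<\kappa_0\leq\kappa(x,z)=\kappa(x,-z)\leq\kappa_1,\label{k1}\\
|\kappa(x,z)-\kappa(x',z)|\leq\kappa_2|x-x'|^\beta.\label{k2}
\end{gather}
Both terms of $\sL$ have order one, so the drift is not a lower order perturbation. Xie \cite{Xie} estimated the fundamental solution of $\sL$ and used it to solve the corresponding stochastic differential equation (SDE). Our aim is to prove both results by a shorter route. The first one is \cite[Theorem 1.1]{Xie}. As usual, $C_b^\beta$ and $C_b^{1+\beta}$ are the H\"older spaces of bounded functions on $\mR^d$.

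\begin{theorem}\label{main1}
Let \eqref{k1}--\eqref{k2} hold and $b\in C_b^\beta$. There is a jointly continuous transition density $p(t,x,y)$ on $(0,\infty)\times\mR^d\times\mR^d$ with
\begin{align}
\p_tp(t,x,y)=\sL p(t,\cdot,y)(x).\label{heat}
\end{align}
For each $T>0$ there is $c>0$ such that, for $0<t\leq T$ and $x,x',y\in\mR^d$:
\begin{enumerate}[\rm(i)]
\item (Upper bound) $p(t,x,y)\leq c\,t(|x-y|+t)^{-d-1}$.
\item (Gradient estimate) $|\nabla_xp(t,x,y)|\leq c\,(|x-y|+t)^{-d-1}$.
\item (H\"older estimate) For $0<\vartheta\leq\beta$, with $\tilde x\in\{x,x'\}$ closest to $y$,
$$
|\nabla_xp(t,x,y)-\nabla_xp(t,x',y)|\leq c\,|x-x'|^\vartheta t^{-\vartheta}(|\tilde x-y|+t)^{-d-1}.
$$
\end{enumerate}
Any transition density that solves \eqref{heat} for $x\neq y$ and satisfies {\rm(i)--(iii)} with some $\vartheta>0$ agrees with $p$ for all $(t,x)$ and almost all $y$.
\end{theorem}

The proofs of such estimates that we know of rest on Levi's parametrix series; see \cite{XZ,CZ1,Xie} and the later works \cite{CZ2,Jin,KK}. In \cite{Xie} one has to bound the terms of the series and their H\"older norms by 3P-type inequalities, and then differentiate their sum against a singular kernel. This requires the heat kernel bounds of \cite{CK} and the continuous dependence of the frozen kernel on $\kappa$ from \cite{CZ1}. None of this is needed below.

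\medskip

We turn to the SDE. Let
\begin{align}
\nu(\dif z)=\bar\kappa(z)|z|^{-d-1}\dif z,\qquad0<\bar\kappa_0\leq\bar\kappa(z)=\bar\kappa(-z)\leq\bar\kappa_1.\label{nu}
\end{align}
Let $N$ be a Poisson random measure on $\mR^d\times[0,\infty)\times[0,\infty)$ with intensity $\nu(\dif z)\dif r\dif t$, and let $\tilde N$ be its compensated version. The equation
\begin{align}
\dif X_t=b(X_t)\dif t&+\int_0^\infty\!\!\!\int_{|z|\leq1}1_{[0,\sigma(X_{t-},z)]}(r)\,z\,\tilde N(\dif z,\dif r,\dif t)\nonumber\\
&+\int_0^\infty\!\!\!\int_{|z|>1}1_{[0,\sigma(X_{t-},z)]}(r)\,z\,N(\dif z,\dif r,\dif t),\qquad X_0=x,\label{sde}
\end{align}
has generator \eqref{L} with $\kappa=\sigma\bar\kappa$. Following \cite{Xie}, we write $h\in\mK_d^1$ if $h\in L^1_{\rm loc}(\mR^d)$ and, for all $T>0$,
\begin{align}
\sup_{x\in\mR^d}\int_{\mR^d}|h(x-y)|\big(|y|^{1-d}\wedge T^2|y|^{-d-1}\big)\dif y<\infty.\label{kato}
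\end{align}
The main theorem of \cite{Xie}, Theorem 1.2 there, is the following.

\begin{theorem}\label{main2}
Let $\nu$ be as in \eqref{nu}, and let $\sigma$ satisfy \eqref{k1}--\eqref{k2} with $\beta>\frac12$. Assume:
\begin{enumerate}
\item[{\bf(H$\sigma$)}] for some $h\in\mK_d^1$ and almost every $(x,x')\in\mR^{2d}$,
\begin{align}
\Lambda(x,x'):=\int_{\mR^d}|\sigma(x,z)-\sigma(x',z)|(|z|\wedge1)\nu(\dif z)\leq|x-x'|\big(h(x)+h(x')\big);\label{Hs}
\end{align}
\item[{\bf(Hb)}] $b\in C_b^\theta$ for some $\theta\in(\frac12,1)$.
\end{enumerate}
Then \eqref{sde} has a unique strong solution for every $x\in\mR^d$. The density of $X_t$ is the function $p(t,x,\cdot)$ of Theorem \ref{main1}, for the kernel $\sigma\bar\kappa$ and the exponent $\beta\wedge\theta$.
\end{theorem}

Kurtz \cite{Ku1} treated \eqref{sde} under Lipschitz conditions, and Priola \cite{Pr} treated H\"older drifts with additive stable noise. For generators of order $\alpha\in(1,2)$, see Xie and Xu \cite{XX}. Song and Xie \cite{SX} studied the critical and supercritical cases through Littlewood--Paley theory. In \cite{Xie,XX,SX}, uniqueness is obtained from Zvonkin's transformation \cite{Zv} and a mixture of $L^1$ and $L^2$ estimates of stochastic integrals.

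\medskip

Our proof has three steps.

(1) We correct the frozen heat kernel by one explicit term and obtain a supersolution comparable to the Poisson kernel. This gives the upper bound for any weak solution of \eqref{sde}, before any equation has been solved. Correcting a frozen fundamental solution into a barrier is a classical device for elliptic equations, see Gilbarg and Serrin \cite{GS}. We have not found the barrier of Lemma \ref{upper} in the literature.

(2) We estimate the Taylor remainder of a solution by Duhamel's formula, with the coefficients frozen at the point of evaluation. This is a known way to Schauder estimates, see \cite{CMP}; for other proofs of non-local Schauder estimates see \cite{Ba,MP,LZ}. The same computation works with the Poisson kernel as a weight. So one inequality solves the Cauchy problem, turns (i) into (ii) and (iii), and provides Zvonkin's transformation.

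(3) We apply It\^o's formula to a bounded logarithm of the distance between two transformed solutions. The logarithm comes from Crippa and De Lellis \cite{CD}, and was used for SDEs in \cite{RZ,CJ}. The separation of shared and unshared jumps is as in \cite{Ku1,XX,Xie}. No maximal inequality, stochastic Gronwall lemma or separate treatment of large jumps by interlacing is needed.

\begin{remark}\rm
Theorem \ref{main1} includes the endpoint $\vartheta=\beta$, which is excluded in \cite{Xie}. Step (3) also avoids the bound $\mE\int_0^th(X_s)\dif s<\infty$ used there, which can fail when $d=1$; see Remark \ref{d1}.
\end{remark}

Section 2 proves Theorem \ref{main1} and Section 3 proves Theorem \ref{main2}. We work on a time interval $[0,T]$ with $T\geq1$ arbitrary. In Section 2, constants $c,C>0$ depend only on $d$, $\beta$, $T$ and the bounds on the coefficients, and $f\asymp g$ means $cg\leq f\leq Cg$.

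\section{Fundamental solution of $\sL$}

\subsection{Preliminaries}

Besides standard facts on L\'evy processes and stochastic calculus, we use three general results.
\begin{enumerate}[(A)]
\item \emph{Weak existence.} Let an operator from $C_c^2$ to the continuous functions vanishing at infinity satisfy the positive maximum principle, and let its values on cutoff functions $\chi(\cdot/R)$ tend to $0$ uniformly as $R\to\infty$. Then its martingale problem has a c\`adl\`ag solution from every point \cite[Chapter 4, Theorems 5.4 and 3.8]{EK}. This applies to $\sL$. Every such solution is the law of a weak solution of \eqref{sde} \cite[Theorem 2.3]{Ku1}.
\item \emph{Yamada--Watanabe theorem.} Weak existence and pathwise uniqueness for \eqref{sde} imply that it has a unique strong solution \cite{BLP,Ku2}.
\item \emph{Method of continuity.} Let $A_0,A_1$ be bounded linear maps between two Banach spaces, with $\|u\|\leq C\|(1-\lambda)A_0u+\lambda A_1u\|$ for all $u$ and all $\lambda\in[0,1]$. If $A_0$ is onto, so is $A_1$ \cite[Theorem 5.2]{GT}.
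\end{enumerate}
In this section $X$ is any weak solution, started at $x$, of any equation \eqref{sde} with $\sigma\bar\kappa=\kappa$. One may always take $\sigma=\kappa$ and $\bar\kappa=1$.

Put $\delta_f(x;z):=f(x+z)+f(x-z)-2f(x)$. By symmetry, the integral in \eqref{L} equals $\frac12\int\delta_f(x;z)\kappa(x,z)|z|^{-d-1}\dif z$. Let $\sL_\xi$ be the operator with the frozen coefficients $\kappa(\xi,z)$ and $b(\xi)$, and set
$$
\sD f(x):=|\nabla f(x)|+\int_{\mR^d}|\delta_f(x;z)|\,|z|^{-d-1}\dif z.
$$
Then
\begin{align}
|\sL f|\leq C\sD f,\qquad|(\sL-\sL_\xi)f(x)|\leq C\big(|x-\xi|^\beta\wedge1\big)\sD f(x).\label{freeze}
\end{align}
If $f_n$ is bounded in $C_b^{1+\gamma}$ for some $\gamma\in(0,1)$, then $|\delta_{f_n}(x;z)|\leq C(|z|^{1+\gamma}\wedge1)$. If also $f_n\to f$ pointwise, the Arzel\`a--Ascoli and dominated convergence theorems give $f\in C_b^{1+\gamma}$ and
\begin{align}
\nabla f_n\to\nabla f,\quad\sL f_n\to\sL f\quad\text{boundedly and locally uniformly.}\label{lim}
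\end{align}

Call $u(t,x)$ \emph{$\gamma$-regular} on a time interval if $u$ and $\p_tu$ are bounded and continuous there and $\sup_t\|u(t)\|_{C_b^{1+\gamma}}<\infty$. Then $\sL u$ is bounded and continuous, by \eqref{lim}. It\^o's formula along $X$ holds for such $u$. Indeed, mollify in $x$ and use \eqref{lim}; the stochastic integrals converge in $L^2$, since the increments are bounded by $C(|z|\wedge1)$. Taking expectations, we get for $0\leq a\leq t$
\begin{align}
\mE u(a,X_{t-a})=\mE u(0,X_t)+\int_0^a\mE\big[(\p_s-\sL)u\big](s,X_{t-s})\dif s.\label{ito}
\end{align}
For $a=t$ the left side is $u(t,x)$.

Let $\rho_t(x):=c_dt(t^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, that is, the density of the Cauchy process with L\'evy measure $c_d|z|^{-d-1}\dif z$. We use freely that
\begin{gather*}
\rho_s*\rho_t=\rho_{s+t},\qquad\rho_t(x)\asymp t(t+|x|)^{-d-1},\\
|\nabla^j\rho_t|\leq Ct^{-j}\rho_t\quad(j=1,2),\qquad\int_{\mR^d}|z|^\beta\rho_t(z)\dif z=Ct^\beta,
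\end{gather*}
and that $\rho_s(x')\asymp\rho_t(x)$ whenever $s\asymp t$ and $|x-x'|\leq Ct$.

The operator $\sL_\xi$ generates a L\'evy process. Write its semigroup as $f\mapsto Z_t^\xi*f$, so that $\p_tZ_t^\xi=\sL_\xi Z_t^\xi$. The next bounds are known \cite{CK,CZ1}. As in \cite{CZ1} we split off a Cauchy process, and then deduce the upper bound from the lower one.

\begin{lemma}\label{frozen}
For all $t>0$ and $\xi\in\mR^d$,
$$
Z_t^\xi\asymp\rho_t,\qquad|\nabla^jZ_t^\xi|\leq Ct^{-j}\rho_t\quad(j=1,2),\qquad\sD Z_t^\xi+\sD\rho_t\leq Ct^{-1}\rho_t.
$$
\end{lemma}

\begin{proof}
For an even function $0\leq k\leq\kappa_1$, let $\mu_t^k$ be the law at time $t$ of the symmetric pure jump L\'evy process with L\'evy measure $k(z)|z|^{-d-1}\dif z$. A jump larger than $Kt$ occurs before time $t$ with probability at most $C/K$. The remaining jumps have a centred sum with second moment at most $CKt^2$. So $\mu_t^k(|z|\leq Kt)\geq\frac12$ for a fixed large $K$, and hence $\rho_t*\mu_t^k\geq c\rho_t$. Apply this to $\kappa_1-k$ and convolve with $\mu_t^k$:
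$$
c\,\rho_t*\mu_t^k\leq\rho_t*\mu_t^{\kappa_1-k}*\mu_t^k=\rho_{(1+\kappa_1/c_d)t}\leq C\rho_t.
$$
Thus $\rho_t*\mu_t^k\asymp\rho_t$. The first two claims follow, because
$$
Z_t^\xi(x)=\big(\rho_{\kappa_0t/c_d}*\mu_t^k\big)\big(x+b(\xi)t\big),\qquad k=\kappa(\xi,\cdot)-\kappa_0.
$$
Now let $f$ be $Z_t^\xi$ or $\rho_t$. For $|z|\leq t$ we have $|\delta_f(x;z)|\leq C|z|^2t^{-2}\rho_t(x)$, and for $|z|>t$ we have $|z|^{-d-1}\leq Ct^{-1}\rho_t(z)$. Therefore $\sD f\leq Ct^{-1}(\rho_t+\rho_t*\rho_t)\leq Ct^{-1}\rho_t$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{upper}
For $\eps>0$, $t\geq0$ with $t+\eps\leq T$, and all $y\in\mR^d$,
\begin{align}
\mE\rho_\eps(X_t-y)\leq C\rho_{t+\eps}(x-y).\label{up}
\end{align}
Consequently, for $0<t\leq T$, the law of $X_t$ has a density bounded by $C\rho_t(x-\cdot)$.
\end{lemma}

\begin{proof}
By translation, let $y=0$ and write $Z_t=Z_t^0$. For $0<t\leq T$, \eqref{freeze} and Lemma \ref{frozen} give
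\begin{align}
(\p_t-\sL)Z_t(x)\geq-C\big(|x|^\beta\wedge1\big)t^{-1}\rho_t(x).\label{err}
\end{align}
We compensate this error by
$$
V(t,x):=t\int_t^{2T}r^{\beta-2}\rho_r(x)\dif r.
$$
Since $r^{-1}\rho_r(x)$ decreases in $r$ and $|\sL\rho_r|\leq Cr^{-1}\rho_r$,
$$
V\leq\rho_t\int_0^{2T}r^{\beta-1}\dif r\leq C\rho_t,\qquad|\sL V|\leq C\rho_t\int_t^\infty r^{\beta-2}\dif r\leq Ct^{\beta-1}\rho_t.
$$
Let $m:=(t\vee|x|)\wedge T$. Then $[m,2m]\subset[t,2T]$, and $r\leq2(t+|x|)$ on this interval. Integrating over it alone gives
$$
t^{-1}V(t,x)\geq c\,m^\beta(t+|x|)^{-d-1}\geq c\big(|x|^\beta\wedge1\big)t^{-1}\rho_t(x).
$$
As $\p_tV=t^{-1}V-t^{\beta-1}\rho_t$, we obtain
$$
(\p_t-\sL)V\geq c\big(|x|^\beta\wedge1\big)t^{-1}\rho_t-Ct^{\beta-1}\rho_t.
$$
Together with \eqref{err}, this shows that for a large constant $K$,
$$
(\p_t-\sL)(Z_t+KV)\geq-Ct^{\beta-1}\rho_t\geq-Ct^{\beta-1}(Z_t+KV).
$$
Hence, for a large constant $M$, the function $W:=\e^{Mt^\beta}(Z_t+KV)$ satisfies
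$$
(\p_t-\sL)W\geq0,\qquad W(t,\cdot)\asymp\rho_t\qquad(0<t\leq T).
$$
Formula \eqref{ito} for $W(\eps+\cdot,\cdot)$ gives $\mE W(\eps,X_t)\leq W(t+\eps,x)$, and \eqref{up} follows. For the last claim let $\eps\to0$, recalling that $T$ is arbitrary.
\end{proof}

\subsection{A weighted Schauder estimate}

Let the weight $w$ be either $1$ or $\eta+\rho_1$ with $\eta>0$. No constant below depends on $\eta$. For $|e|\leq1$ and $0<\tau\leq T$,
\begin{align}
\begin{gathered}
w(x+e)\leq Cw(x),\qquad\rho_\tau*w\leq Cw,\\
\int_{\mR^d}\big(|z|^\beta\wedge1\big)\rho_\tau(z)w(x+z)\dif z\leq C\tau^\beta w(x).
\end{gathered}\label{w}
\end{align}
The first two bounds are immediate. For the third, use the first on $\{|z|\leq1\}$, and use $\rho_\tau\leq C\tau\rho_1$ and the second on $\{|z|>1\}$. Define
\begin{gather*}
R_zf(x):=f(x+z)-f(x)-z\cdot\nabla f(x),\\
\|f\|_w:=\sup|f|/w,\qquad[f]_w:=\sup_{0<|z|\leq1}|z|^{-1-\beta}\|R_zf\|_w.
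\end{gather*}

\begin{lemma}\label{inter}
For $f\in C_b^{1+\beta}$, $0<\ell\leq1$ and $|z|\leq\frac12$,
\begin{gather}
\|\sD f\|_w\leq C\ell^\beta[f]_w+C\ell^{-1}\|f\|_w,\label{i1}\\
\|\nabla f(\cdot+z)-\nabla f\|_w\leq C|z|^\beta[f]_w.\label{i2}
\end{gather}
In particular, $\|f\|_{C_b^{1+\beta}}\asymp\|f\|_\infty+[f]_w$ for $w=1$.
\end{lemma}

\begin{proof}
For the gradient term in \eqref{i1}, use $e\cdot\nabla f=f(\cdot+e)-f-R_ef$ with $|e|=\ell$. For the integral term, use $\delta_f(\cdot\,;z)=R_zf+R_{-z}f$ when $|z|\leq\ell$, and $|z|^{-d-1}\leq C\ell^{-1}\rho_\ell(z)$ with \eqref{w} when $|z|>\ell$. For \eqref{i2}, take $|e|=|z|$ in the identity
$$
e\cdot\big(\nabla f(x+z)-\nabla f(x)\big)=R_{z+e}f(x)-R_zf(x)-R_ef(x+z).\eqno\qedhere
$$
\end{proof}

\begin{lemma}\label{schauder}
Let $u$ be $\beta$-regular on $[s,t]\subset[0,T]$ and $f:=(\p_t-\sL)u$. If $w=1$ or $f=0$, then
$$
[u(t)]_w\leq C(t-s)^{-2}\|u(s)\|_w+CA,\qquad A:=\sup_{s\leq r\leq t}\big(\|\sD u(r)\|_w+\|f(r)\|_{C_b^\beta}\big).
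$$
\end{lemma}

\begin{proof}
Fix $x$ and $0<|z|\leq1$, and freeze the coefficients at $x$. Formula \eqref{ito} for $\sL_x$ reads
\begin{align}
u(t)=Z_{t-s}^x*u(s)+\int_s^tZ_{t-r}^x*g_r\,\dif r+\int_s^tf(r,x)\dif r,\label{duh}
\end{align}
where $g_r:=(\sL-\sL_x)u(r)+f(r)-f(r,x)$. The last term of \eqref{duh} is a constant, so $R_z$ annihilates it. By Lemma \ref{frozen} and \eqref{w}, the Hessian of the first term is at most $C(t-s)^{-2}\|u(s)\|_ww(x)$ on the unit ball around $x$. This gives the first term of the claimed bound.

By \eqref{freeze}, $|g_r(y)|\leq CA(|y-x|^\beta\wedge1)w(y)$. Put $\tau=t-r$ and $G=Z_\tau^x*g_r$. Lemma \ref{frozen} and \eqref{w} yield
$$
|\nabla^jG(x')|\leq CA\,\tau^{-j}\big(\tau^\beta+|x'-x|^\beta\big)w(x),\qquad|x'-x|\leq1,\quad j=0,1,2.
$$
For $\tau\leq|z|$ bound the three terms of $R_zG(x)$ separately, and for $\tau>|z|$ use Taylor's formula. This gives
$$
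|R_zG(x)|\leq CA\,w(x)\min\big(|z|\tau^{\beta-1},\,|z|^2\tau^{\beta-2}\big).
$$
The integral of the minimum over $\tau\in(0,\infty)$ is $C|z|^{1+\beta}$. Since $|\nabla G(x)|\leq CA\tau^{\beta-1}w(x)$ is integrable too, this estimate also justifies differentiating \eqref{duh} at $x$ under the integral. The lemma follows.
\end{proof}

Let $\mF$ be the Banach space of continuous functions on $[0,T]\times\mR^d$ with $\|f\|_{\mF}:=\sup_t\|f(t)\|_{C_b^\beta}<\infty$.

\begin{proposition}\label{cauchy}
For $\varphi\in C_b^{1+\beta}$ and $f\in\mF$, there is a unique $\beta$-regular $u$ on $[0,T]$ with $(\p_t-\sL)u=f$ and $u(0)=\varphi$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{ito}. Next, $\sL:C_b^{1+\beta}\to C_b^\beta$ is bounded. Indeed,
$$
|\delta_\varphi(x;z)-\delta_\varphi(x';z)|\leq C\|\varphi\|_{C_b^{1+\beta}}|z|^\beta\big(|z|\wedge|x-x'|\big).
$$
Integrating against $|z|^{-d-1}\dif z$ bounds $|\sL_{x'}\varphi(x)-\sL_{x'}\varphi(x')|$ by $C\|\varphi\|_{C_b^{1+\beta}}|x-x'|^\beta$, and \eqref{freeze} controls $(\sL-\sL_{x'})\varphi(x)$. So we may subtract $\varphi$ and assume $\varphi=0$.

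Let $\mU$ be the Banach space of $\beta$-regular $u$ with $u(0)=0$ and
$$
\|u\|_{\mU}:=\|\p_tu\|_{\mF}+\sup_t\|u(t)\|_{C_b^{1+\beta}}<\infty.
$$
Then $\p_t-\sL:\mU\to\mF$ is bounded. If $u\in\mU$ and $f=(\p_t-\sL)u$, then $\|u\|_\infty\leq T\|f\|_\infty$ by \eqref{ito}. Lemma \ref{schauder} with $w=1$, $s=0$, and \eqref{i1} give
$$
\sup_t[u(t)]_w\leq C\ell^\beta\sup_t[u(t)]_w+C\ell^{-1}\|f\|_{\mF}.
$$
Taking $\ell$ small and using $\p_tu=\sL u+f$, we get $\|u\|_{\mU}\leq C\|f\|_{\mF}$. The same estimate holds for each $(1-\lambda)\sL_0+\lambda\sL$, $\lambda\in[0,1]$, whose coefficients obey the same bounds.

By (C), it remains to treat the frozen operator $\sL_0$. Let $f_n$ be spatial mollifications of $f$. Then $u_n(t):=\int_0^tZ_{t-s}^0*f_n(s)\dif s$ lies in $\mU$ and solves $(\p_t-\sL_0)u_n=f_n$. The $u_n$ converge uniformly, and they are bounded in $\mU$ by the estimate above. By \eqref{lim} we can pass to the limit in $u_n(t)=\int_0^t(\sL_0u_n+f_n)\dif s$, which gives a solution in $\mU$.
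\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\emph{Construction and upper bound.} For $0<\eps\leq1$, let $p_\eps(\cdot,\cdot,y)$ be the solution from Proposition \ref{cauchy} with $f=0$ and $\varphi=\rho_\eps(\cdot-y)$. By \eqref{ito} and Lemma \ref{upper},
\begin{align}
p_\eps(t,x,y)=\mE\rho_\eps(X_t-y)\leq C\rho_{t+\eps}(x-y).\label{pe}
\end{align}
This function is continuous in $(t,x)$ and uniformly Lipschitz in $y$, hence jointly continuous.

To let $\eps\to0$, compare with the frozen solution $v(s,x):=(Z_s^y*\rho_\eps)(x-y)$. Let $\sD$ act on the factor with the larger time index. Lemma \ref{frozen} then gives $\sD v(s,x)\leq C(s+\eps)^{-1}\rho_{s+\eps}(x-y)$, so by \eqref{freeze}
$$
\|(\p_s-\sL)v(s)\|_{L^1}\leq Cs^{\beta-1}.
$$
Let $0<a\leq t/2$. For $s\leq a$, the density of $X_{t-s}$ is at most $Ct^{-d}$. Also $|v(a,\cdot)-Z_a^y(\cdot-y)|\leq C\eps^\beta a^{-d-\beta}$, because the $\beta$-H\"older seminorm of $Z_a^y$ is at most $Ca^{-d-\beta}$. Thus \eqref{ito} for $v$ gives
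$$
\big|p_\eps(t,x,y)-\mE Z_a^y(X_{t-a}-y)\big|\leq Ca^\beta t^{-d}+C\eps^\beta a^{-d-\beta}.
$$
The expectation does not depend on $\eps$. Choosing first $a$ and then $\eps$ small, we see that $p_\eps$ is uniformly Cauchy on $[t_0,T]\times\mR^{2d}$ for every $t_0>0$.

The limit $p$ is continuous. By \eqref{pe}, it satisfies (i), and $p(t,x,\cdot)$ is the density of $X_t$ for every weak solution $X$. Formula \eqref{ito} also gives $p_\eps(t+s,x,y)=\int p(t,x,z)p_\eps(s,z,y)\dif z$, and the Chapman--Kolmogorov equation follows in the limit. We write $\cT_t\varphi(x):=\int p(t,x,y)\varphi(y)\dif y$.

\medskip
\emph{Gradient and H\"older estimates.} Fix $y$ and $\eps\leq t\leq T$, and rescale:
$$
u(s,x):=t^d\,p_\eps\big(\tfrac t2(1+s),\,y+\tfrac t2x,\,y\big),\qquad0\leq s\leq1.
$$
Then $u$ solves the homogeneous equation with kernel $\kappa(y+\frac t2x,\frac t2z)$ and drift $b(y+\frac t2x)$. These satisfy our hypotheses uniformly in $t\leq T$ and $y$. By \eqref{pe}, $\|u(s)\|_w\leq C$ for $w=\eta+\rho_1$. Since $w\geq\eta$, the number $Q:=\sup_{0<s\leq1}s^2[u(s)]_w$ is finite. Lemma \ref{schauder} on $[s/2,s]$ and \eqref{i1} give
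$$
Q\leq C\ell^\beta Q+C\ell^{-1},
$$
so $Q\leq C$. Apply Lemma \ref{inter} to $u(1)$ and let $\eta\to0$. We obtain
\begin{gather*}
|\nabla u(1,x)|\leq C\rho_1(x),\\
|\nabla u(1,x)-\nabla u(1,x')|\leq C\big(|x-x'|\wedge1\big)^\beta\big(\rho_1(x)+\rho_1(x')\big),
\end{gather*}
where for $|x-x'|>\frac12$ the second bound follows from the first. Scaling back gives (ii) and (iii) for $p_\eps$, uniformly in $\eps\leq t$. By \eqref{lim} these estimates pass to $p$. So does the identity $p_\eps(t)-p_\eps(t_0)=\int_{t_0}^t\sL p_\eps(s)\dif s$, which proves \eqref{heat}.

\medskip
\emph{Uniqueness.} Let $\tilde p$ be another transition density as in the statement. For $\varphi\in C_c^\infty$ put $u(t,x):=\int\tilde p(t,x,y)\varphi(y)\dif y$. By (i)--(iii), $\tilde p(t,\cdot,y)$ is bounded in $C_b^{1+\vartheta}$ for $t\in[\eps,T]$ and $y\in\mR^d$. We may therefore differentiate under the integral, and find that $u$ is $\vartheta$-regular on $[\eps,T]$ with $\p_tu=\sL u$. By \eqref{ito}, $u(t+\eps)=\cT_tu(\eps)$. Since $\tilde p$ has unit mass and satisfies (i), $u(\eps)\to\varphi$ uniformly as $\eps\to0$. Hence $u(t)=\cT_t\varphi$, and $\tilde p(t,x,\cdot)=p(t,x,\cdot)$ almost everywhere. \qed

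\section{The SDE with state-dependent jump intensity}

We now assume the hypotheses of Theorem \ref{main2}. As $\sigma$ and $b$ are bounded, we may replace both exponents by the smaller one and suppose $\theta=\beta>\frac12$. Section 2 applies with $\kappa=\sigma\bar\kappa$.

\subsection{A Krylov-type estimate and Zvonkin's transformation}

We may assume $h\geq0$. Two solutions need not have a joint density, so we first remove the exceptional set from \eqref{Hs}. By Fatou's lemma, $\Lambda$ is lower semicontinuous. Average \eqref{Hs} over small balls around $x$ and $x'$ and let the radius tend to zero. This gives \eqref{Hs} whenever $x$ and $x'$ are Lebesgue points of $h$. Setting $h=\infty$ on the remaining null set, we have \eqref{Hs} for \emph{all} $x\neq x'$.

\begin{lemma}\label{krylov}
For any solution $X$ of \eqref{sde} and $0<t\leq T$,
$$
\int_\eps^t\mE h(X_s)\dif s=o\big(\log(1/\eps)\big)\qquad\text{as }\eps\to0.
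$$
\end{lemma}

\begin{proof}
By Lemma \ref{upper},
$$
s\,\mE h(X_s)\leq C\int_{\mR^d}s^2(s+|y|)^{-d-1}h(x-y)\dif y.
$$
The kernel is at most $|y|^{1-d}\wedge T^2|y|^{-d-1}$, and it tends to $0$ as $s\to0$ for $y\neq0$. By \eqref{kato} and dominated convergence, $s\,\mE h(X_s)$ is bounded on $(0,T]$ and tends to $0$ with $s$. Now integrate against $\dif s/s$.
\end{proof}

\begin{remark}\label{d1}\rm
For $d=1$ the integral may diverge. The function $h(y)=1_{\{|y|<1/2\}}|y|^{-1}(\log|y|)^{-2}$ is integrable, so it belongs to $\mK_1^1$. But for the Cauchy process started at $0$,
$$
\int_0^1\mE h(X_s)\dif s=\frac1{2\pi}\int_{\mR}h(y)\log(1+y^{-2})\dif y=\infty.
$$
\end{remark}

\begin{lemma}\label{zvonkin}
There is $u\in C_b^{1+\beta}(\mR^d;\mR^d)$ such that $\|\nabla u\|_\infty\leq\frac12$ and $\sL u+b$ is bounded and Lipschitz.
\end{lemma}

\begin{proof}
Solve $(\p_t-\sL)v=b$, $v(0)=0$, componentwise by Proposition \ref{cauchy}. By \eqref{ito}, $v(t)=\int_0^t\cT_sb\,\dif s$, so $\|v(t)\|_\infty\leq t\|b\|_\infty$. For $t\leq1$, inequality \eqref{i1} with $w=1$ and $\ell=\sqrt t$ gives $\|\nabla v(t)\|_\infty\leq Ct^{\beta/2}$. Take $u:=v(t_0)$ with $t_0>0$ small. Then $\sL u+b=\p_tv(t_0)=\cT_{t_0}b$, which is Lipschitz by Theorem \ref{main1}(ii).
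\end{proof}

Put $\Phi(x):=x+u(x)$, so that $\frac12|x-x'|\leq|\Phi(x)-\Phi(x')|\leq\frac32|x-x'|$. Adding It\^o's formula for $u(X_t)$ to \eqref{sde} gives
\begin{align}
\dif\Phi(X_t)=\tilde b(X_t)\dif t&+\int_0^\infty\!\!\!\int_{|z|\leq1}g(X_{t-},z,r)\tilde N(\dif z,\dif r,\dif t)\nonumber\\
&+\int_0^\infty\!\!\!\int_{|z|>1}g(X_{t-},z,r)N(\dif z,\dif r,\dif t),\label{new}
\end{align}
where
\begin{align*}
g(x,z,r)&:=1_{[0,\sigma(x,z)]}(r)\big(\Phi(x+z)-\Phi(x)\big),\\
\tilde b(x)&:=(\sL u+b)(x)-\int_{|z|>1}\big(u(x+z)-u(x)\big)\sigma(x,z)\nu(\dif z).
\end{align*}
Since $u$ is bounded and Lipschitz, Lemma \ref{zvonkin} shows that $\tilde b$ is bounded and
\begin{align}
|\tilde b(x)-\tilde b(x')|\leq C|x-x'|+C\Lambda(x,x').\label{b}
\end{align}

\subsection{Proof of Theorem \ref{main2}}

The density was identified in Section 2. By (A) and (B), only pathwise uniqueness remains. Let $X$ and $\hat X$ be two solutions on the same filtered space, with the same $N$ and the same starting point. Set $Y_t:=\Phi(X_t)-\Phi(\hat X_t)$.

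For $0<\eps<1$ define
$$
F_\eps(y):=\phi(|y|^2),\qquad\phi(s):=\frac12\log\frac{1+s/\eps^2}{1+s}.
$$
Then $F_\eps\in C_b^2$ and $0\leq F_\eps(y)\leq\log(1+|y|/\eps)$. For $y\neq0$ and $J\in\mR^d$ we have, uniformly in $\eps$,
\begin{gather}
|\nabla F_\eps(y)|\leq\frac1{|y|},\qquad F_\eps(y+J)-F_\eps(y)\leq\frac{2(|J|\wedge1)}{|y|},\label{F1}\\
F_\eps(y+J)-F_\eps(y)-\nabla F_\eps(y)\cdot J\leq\frac{|J|^2}{|y|^2}.\label{F2}
\end{gather}
Indeed,
$$
0<\phi'(s)=\frac{1-\eps^2}{2(\eps^2+s)(1+s)}\leq\frac1{2s(1+s)}.
$$
So the radial derivative of $F_\eps$ at radius $|y|+s$ lies between $0$ and $|y|^{-1}(1+s^2)^{-1}$, which gives \eqref{F1}. As $\phi$ is concave, the left side of \eqref{F2} is at most $\phi'(|y|^2)|J|^2$, which gives \eqref{F2}.

Fix $t\in(0,T]$ and let $\eps<t$. By \eqref{new} and It\^o's formula,
\begin{align}
\mE F_\eps(Y_t)=\mE F_\eps(Y_\eps)+\int_\eps^t\mE\,G_\eps(X_s,\hat X_s)\dif s.\label{main}
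\end{align}
Here, with $y:=\Phi(x)-\Phi(x')$ and $J:=g(x,z,r)-g(x',z,r)$,
\begin{align*}
G_\eps(x,x'):={}&\nabla F_\eps(y)\cdot\big(\tilde b(x)-\tilde b(x')\big)\\
&+\int_{\mR^d}\int_0^\infty\Big[F_\eps(y+J)-F_\eps(y)-1_{\{|z|\leq1\}}\nabla F_\eps(y)\cdot J\Big]\dif r\,\nu(\dif z).
\end{align*}
The martingale terms have mean zero, because $F_\eps\in C_b^2$, $|J|\leq3|z|$, and $J=0$ for $r>\|\sigma\|_\infty$. We claim that, uniformly in $\eps$,
\begin{align}
G_\eps(x,x')\leq C\big(1+h(x)+h(x')\big).\label{G}
\end{align}
We have $G_\eps(x,x)=0$, so let $x\neq x'$. By \eqref{b} and \eqref{F1}, the drift term is at most $C+C\Lambda(x,x')/|y|$. In the integral, $J$ vanishes except in two ranges of $r$.

\emph{Both points jump:} $r\leq\sigma(x,z)\wedge\sigma(x',z)$. Then
$$
|J|=|u(x+z)-u(x)-u(x'+z)+u(x')|\leq C\big(|z|^\beta\wedge1\big)|y|.
$$
Use \eqref{F2} for $|z|\leq1$ and \eqref{F1} for $|z|>1$. The integrand is then at most $C(|z|^{2\beta}\wedge1)$, which is $\nu$-integrable because $2\beta>1$. This range contributes at most $C$.

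\emph{Exactly one point jumps:} $r$ lies in an interval of length $|\sigma(x,z)-\sigma(x',z)|$. Then $|J|\leq\frac32|z|$, and by \eqref{F1} the integrand is at most $C(|z|\wedge1)/|y|$. This range contributes at most $C\Lambda(x,x')/|y|$.

Since $|y|\geq\frac12|x-x'|$, \eqref{G} follows from \eqref{Hs}.

\smallskip
Finally, $|Y_\eps|\leq\frac32(|X_\eps-X_0|+|\hat X_\eps-X_0|)$, so Lemma \ref{upper} and scaling give
$$
\mE F_\eps(Y_\eps)\leq C\int_{\mR^d}\log(1+2|z|)\rho_1(z)\dif z<\infty,
$$
uniformly in $\eps$. Combining this with \eqref{main}, \eqref{G} and Lemma \ref{krylov}, we get $\mE F_\eps(Y_t)=o(\log(1/\eps))$. But $F_\eps(y)/\log(1/\eps)\to1_{\{y\neq0\}}$ as $\eps\to0$. Fatou's lemma yields $\mP(Y_t\neq0)=0$. Since $\Phi$ is injective, $t$ is arbitrary and the paths are right continuous, $X$ and $\hat X$ are indistinguishable. \qed

\end{document}
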